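\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\YY}{\mathrm{Y}(\mathfrak{gl}_n)}
\newcommand{\SY}{\mathrm{Y}(\mathfrak{sl}_n)}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}

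\title{Rational and polynomial representations of Yangians:\\ the reducible case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the rational representations of the Yangian of $\gl_n$
among all its finite-dimensional representations, without assuming
irreducibility. We determine the central characters for which the
polynomial analogue of this criterion holds. We also give defining
relations for the degenerate affine Schur algebras of all degrees, as
quotients of the Yangian.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In \cite{KNS} Khoroshkin, Nazarov and Shapiro singled out two classes of
modules of the Yangian $\YY$. They called a module \emph{polynomial} if it
is a subquotient of a tensor product of vector modules, and
\emph{rational} if covector factors are also allowed. Refining the
classification due to Drinfeld \cite{D2}, they found all irreducible
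modules in both classes. An irreducible finite-dimensional module is
polynomial or rational exactly when the eigenvalue of the series
$T_{nn}(u)$ on its highest vector is $Q(u+1)/Q(u)$, with $Q(u)$
respectively polynomial or rational. For the quantum affine algebra,
irreducible polynomial modules had been classified by Frenkel and Mukhin
\cite{FM}.

Finite-dimensional $\YY$-modules are not completely reducible, so this
leaves most of the two classes undescribed. Even for $n=2$ the submodules
of tensor products of vector modules are hard to control, see the work of
Grigorev and Mukhin \cite{GM}. Our main goal is to remove the assumption
of irreducibility. Theorem~\ref{main} states that for $n\ge2$ \emph{a
finite-dimensional $\YY$-module is rational if and only if all the series
$T_{ij}(u)$ act on it as rational functions, and the quantum determinant
acts as a scalar $q(u+1)/q(u)$ with $q(u)$ rational}. Equivalently, the
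centre acts by scalars and
\begin{equation}\label{Q}
T_{nn}(u)=Q(u+1)\,Q(u)^{-1}
\end{equation}
for an operator valued rational function $Q(u)$.

The proof passes through the degenerate affine Schur algebra, which is the
image of $\YY$ in the tensor product of $r$ vector modules with
indeterminate parameters. This algebra underlies the functor of Drinfeld
\cite{D1}, studied further by Arakawa \cite{A}. Recently Brundan and
Ivanov \cite{BI} computed the kernel of the map from $\YY$ onto this
algebra for $n>r$, and left the case $n\le r$ as a conjecture. Our
Theorem~\ref{kernel} gives generators of the kernel for all $n\ge2$ and
all $r$; we do not compare them with the particular generators proposed in
\cite{BI}. For the ordinary Schur algebras the corresponding result is due
to Doty and Giaquinto \cite{DG}. We deduce that the finite-dimensional
modules of the degenerate affine Schur algebras are distinguished by
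\eqref{Q} with a polynomial $Q(u)$, and that their direct sums give all
finite-dimensional modules of $\SY$. Operators like $Q(u)$, and their
polynomiality on highest weight modules, are known from the works of
Frenkel and Hernandez \cite{FH} and of Gautam and Wendlandt \cite{GW}. Here
the modules are arbitrary, and we also use polynomiality as a sufficient
condition.

One might now expect that a module with a scalar action of the centre and
a polynomial $Q(u)$ is a subquotient of at least a direct sum of tensor
products of vector modules. This is false for every $n\ge2$.
Theorem~\ref{sharp} lists exactly the central characters for which it is
true. For the other central characters we have no intrinsic description of
those subquotients.

The plan of the article is this. In Section 1 we fix the notation and
state the main theorem. Section 2 contains our results on polynomial
modules, and Section 3 contains further results on rational ones. The
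proofs are postponed to Section 4.

\section{Basic results}

\subsection{}\label{s11}

Throughout the article $n\ge2$. For the facts in this subsection see
\cite[Chapter 1]{M}. The complex algebra $\YY$ is generated by the
coefficients of the series
$T_{ij}(u)=\delta_{ij}+\sum_{s\ge1}T_{ij}^{(s)}u^{-s}$ with
$i,j=1,\dots,n$, subject to the relations
\begin{equation}\label{rtt}
(u-v)\,[T_{ij}(u),T_{kl}(v)]=T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u).
\end{equation}
It is a Hopf algebra with the comultiplication
$T_{ij}(u)\mapsto\sum_kT_{ik}(u)\otimes T_{kj}(u)$ and a bijective
antipode $S$. It has an anti-automorphism $T_{ij}(u)\mapsto T_{ji}(u)$. The
elements $E_{ij}=T^{(1)}_{ij}$ span a copy of $\gl_n$, and
$[E_{ij},T_{kl}(u)]=\delta_{kj}T_{il}(u)-\delta_{il}T_{kj}(u)$. Hence $\YY$
is generated by the $E_{nj},E_{jn}$ with $j<n$ together with the
coefficients of $T_{nn}(u)$. The latter coefficients commute with each
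other.

Filter $\YY$ by setting $\deg T_{ij}^{(s)}=s-1$. The associated graded
algebra is $\U(\gl_n[t])$. Here $T_{ij}^{(s)}$ corresponds to
$e_{ij}t^{s-1}$, where the $e_{ij}$ are the matrix units.

The centre of $\YY$ is generated by the coefficients of the \emph{quantum
determinant}
$$
C(u)=\sum_{\sigma\in\Sg_n}\operatorname{sgn}\sigma\cdot
T_{\sigma(1)1}(u)\,T_{\sigma(2)2}(u-1)\ldots T_{\sigma(n)n}(u-n+1),
$$
and the comultiplication maps $C(u)$ to $C(u)\otimes C(u)$. The algebra
$\YY$ is the tensor product of its centre and the Hopf subalgebra $\SY$.
This subalgebra consists of the elements fixed by all the automorphisms
$T_{ij}(u)\mapsto f(u)T_{ij}(u)$ with $f(u)\in1+u^{-1}\CC[[u^{-1}]]$.

More generally, let $M$ be a $\YY$-module and let
$f(u)=1+f_1u^{-1}+\ldots$ where $f_1,f_2,\ldots$ are pairwise commuting
$\YY$-endomorphisms of $M$. The operators $f(u)T_{ij}(u)$ define another
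module structure on $M$, the \emph{twist} of $M$ by $f(u)$. Twisting keeps
the action of $\SY$, and multiplies that of $C(u)$ by
$f(u)f(u-1)\ldots f(u-n+1)$.

\subsection{}\label{s12}

Put $V=\CC^n$. For $z\in\CC$ the \emph{vector} module $V_z$ and the
\emph{covector} module $V'_z$ are the space $V$ with the actions
$$
T_{ij}(u)\mapsto\delta_{ij}+\frac{e_{ij}}{u-z}
\qquad\text{and}\qquad
T_{ij}(u)\mapsto\delta_{ij}-\frac{e_{ji}}{u-z+1}
$$
respectively. On these modules $C(u)$ acts as $q(u+1)/q(u)$, where
$q(u)=u-z$ and $q(u)=(u-z-n+1)^{-1}$ respectively. As in \cite{KNS}, a
\emph{polynomial} module is one isomorphic to a subquotient of a single
tensor product
$$
\Phi_\zz=V_{z_1}\otimes\ldots\otimes V_{z_r},\qquad \zz=(z_1,\dots,z_r),\quad r\ge0.
$$
A \emph{rational} module is defined in the same way, with both vector and
covector factors.

Let $\Delta_z$ and $\Delta'_z$ be the twists of the trivial module by
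$(u-z+1)/(u-z)$ and by the inverse of this function. Tensoring with them,
on either side, amounts to twisting. By \cite[Proposition 1.1]{KNS} the
modules $\Delta_z$ and $V'_z\otimes\Delta_z$ are polynomial, and
$\Delta_z'$ is rational. Thus twisting by $g(u+1)/g(u)$ with a scalar
rational function $g(u)$ preserves rationality. Moreover, every rational
module becomes polynomial after tensoring with suitable modules $\Delta_z$.

Let $P$ be the flip of the factors of $V\otimes V$. We will use the
standard intertwining operator
\begin{equation}\label{R}
1+(x-y)P:\ V_x\otimes V_y\to V_y\otimes V_x\,,
\end{equation}
which is invertible unless $x-y=\pm1$. It shows that the trace of any
element of $\YY$ on $\Phi_\zz$ is a symmetric polynomial in $\zz$. So the
composition factors of $\Phi_\zz$ do not depend on the order of
$z_1,\dots,z_r$.

\subsection{}

Let $M$ be a finite-dimensional $\YY$-module. First suppose it is
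irreducible, and let $A_n(u)$ be the eigenvalue of $T_{nn}(u)$ on the
vector annihilated by all $T_{ij}(u)$ with $i<j$. Then
\cite[Theorem 1.2]{KNS} states that $M$ is polynomial or rational if and
only if $A_n(u)=Q_n(u+1)/Q_n(u)$ for a respectively polynomial or rational
function $Q_n(u)$.

Now let $M$ be arbitrary. We say that $M$ has \emph{polynomial type} or
\emph{rational type} if \eqref{Q} holds on $M$ for some respectively
polynomial or rational function $Q(u)$ with values in $\End M$, whose
determinant is not identically zero. The values of $Q(u)$ are not required
to commute. Rational functions are identified with their expansions at
$u=\infty$. Here is our main result. Its proof is completed in
Subsection~\ref{pmain}.

\begin{theorem}\label{main}
For any non-zero finite-dimensional $\YY$-module $M$ the following are
equivalent:

\smallskip
(i) $M$ is rational;

(ii) $M$ has rational type, and the centre of $\YY$ acts on $M$ by scalars;

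(iii) every $T_{ij}(u)$ acts on $M$ as a rational function of $u$, and
$C(u)$ acts as the scalar $q(u+1)/q(u)$ for some non-zero $q(u)\in\CC(u)$.
\end{theorem}

The restriction $n\ge2$ is necessary, since for $n=1$ all non-zero
rational modules are one-dimensional.

\section{Polynomial modules}

\subsection{}

Replace the parameters of $\Phi_\zz$ by variables $x_1,\dots,x_r$. This
gives the \emph{Drinfeld homomorphism}
$$
D_r:\ \YY\to\Ec_r=\End(V^{\otimes r})\otimes\CC[x_1,\dots,x_r].
$$
Its image $\Sc_r$ is the \emph{degenerate affine Schur algebra}, see
\cite{BI} and Subsection~\ref{pif} below.

Define commuting elements $p_0,p_1,\ldots$ of $\YY$ by the expansion
\begin{equation}\label{pk}
\log T_{nn}(u)=p_0\log(1+u^{-1})+\sum_{k\ge1}p_k\,\frac{u^{-k}-(u+1)^{-k}}k\,.
\end{equation}
The series multiplying $p_k$ begins with $u^{-k-1}$. Hence the $p_k$ are
well defined, $p_0=E_{nn}$, and $p_k$ has degree $k$ with the leading term
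$e_{nn}t^k$. Note that substituting $x^k$ for each $p_k$ turns the right
hand side of \eqref{pk} into the logarithm of $(u-x+1)/(u-x)$.

Let $p:\CC[t]\to\YY$ be the linear map with $p(t^k)=p_k$. For several
polynomial arguments define recursively
\begin{equation}\label{rec}
p(f,f_1,\dots,f_m)=p(f)\,p(f_1,\dots,f_m)-\sum_{a=1}^m p(f_1,\dots,ff_a,\dots,f_m),
\end{equation}
the value of $p$ on the empty list being $1$. The next theorem is proved
in Subsections \ref{pcl} and \ref{pker}.

\begin{theorem}\label{kernel}
For every $r\ge0$ the two-sided ideal $\ker D_r$ is generated by
$$
E_{11}+\ldots+E_{nn}-r\qquad\text{and}\qquad
p(f_0,f_1,\dots,f_r)\quad\text{where}\quad f_0,\dots,f_r\in\CC[t].
$$
\end{theorem}

\subsection{}

A \emph{jet module} is the space $V\otimes\CC[x]/(x-z)^k$, where $z\in\CC$
and $k\ge1$, on which $\YY$ acts through $D_1$. For $k=1$ this is $V_z$. In
Subsection~\ref{ptype} we derive the following theorem.

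\begin{theorem}\label{type}
For any finite-dimensional $\YY$-module $M$ the following are equivalent:

\smallskip
(i) $M$ has polynomial type;

(ii) $M$ is a direct sum of modules of the algebras $\Sc_r$ for various $r$;

(iii) $M$ is a subquotient of a direct sum of tensor products of jet modules.
\end{theorem}

If the centre acts on such a module $M\neq0$ by scalars, then $C(u)$ acts
as $q(u+1)/q(u)$ for a unique monic polynomial $q(u)$. By
Theorem~\ref{main} one can then replace the jet modules in (iii) by vector
modules, at the cost of tensoring $M$ with some modules $\Delta_z$. The
next theorem tells when this cost can be avoided. We prove it in
Subsections \ref{pif} and \ref{ponlyif}.

\begin{theorem}\label{sharp}
Let $q(u)$ be a monic polynomial, and let $m(z)\ge0$ be the multiplicity
of $z\in\CC$ as its root. The following are equivalent:

\smallskip
(i) every finite-dimensional module of polynomial type on which $C(u)$
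acts as $q(u+1)/q(u)$ is a subquotient of a direct sum of tensor products
of vector modules;

(ii) $m(z-1)+m(z+1)\le1$ whenever $m(z)\ge2$.
\end{theorem}

In particular (i) fails for $q(u)=u^2(u-1)^2$ and for $q(u)=u^2(u^2-1)$.

\section{Rational modules}

\subsection{}

Two further results enter the proof of Theorem~\ref{main}. The first
applies to all finite-dimensional modules, and is proved in
Subsection~\ref{ptwist}.

\begin{theorem}\label{twist}
Every finite-dimensional $\YY$-module has a twist of polynomial type.
\end{theorem}

Any $\SY$-module extends to $\YY$, and twisting does not change the action
of $\SY$. So Theorems \ref{type} and \ref{twist} give a corollary.

\begin{corollary}\label{sl}
Every finite-dimensional $\SY$-module is the restriction of a direct sum
of modules of the algebras $\Sc_r$. In particular, it is a subquotient of a
direct sum of tensor products of jet modules.
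\end{corollary}

The second result explains why no direct sums appear in
Theorem~\ref{main}. It is proved in Subsection~\ref{psum}.

\begin{prop}\label{sum}
(i) Both duals of a rational module, defined by $S$ and by $S^{-1}$, are
rational.

(ii) The direct sum of two rational modules with the same central
character is rational.
\end{prop}

\subsection{}

Theorem~\ref{main} also describes everything that can be built from
irreducible modules by taking tensor products and subquotients. The proof
is in Subsection~\ref{pmain}.

\begin{corollary}\label{irr}
A finite-dimensional $\YY$-module is a subquotient of a tensor product of
irreducible finite-dimensional modules if and only if the centre acts on
it by scalars, and all the $T_{ij}(u)$ become rational functions after a
twist by a scalar series.
\end{corollary}

\begin{remark}
Here are two examples, in which $\eps^2=0$. First take
$V\otimes V\otimes\CC[\eps]$ with the action given by $D_2$ at $x_1=\eps$
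and $x_2=n-\eps$. Twist it by $g(u+1)/g(u)$ where
$g(u)=1+\eps/u-\eps/(u-1)$. Since
$$
(u-\eps)(u-n+\eps)\,g(u)\,g(u-1)\ldots g(u-n+1)=u\,(u-n),
$$
the result is rational by Theorem~\ref{main}. It is a self-extension of
$V_0\otimes V_n$. It does not split, because $T_{nn}(u)$ acts on its top
weight space as $g(u+1)/g(u)$.

Next take the jet module $V\otimes\CC[\eps]$ with $x=\eps$. Suppose its
restriction to $\SY$ is a subquotient of a tensor product of irreducible
finite-dimensional modules. Then by Corollary~\ref{irr} its twist by some
$1+\eps h(u)$, with $h(u)$ rational, has a scalar action of the centre. This
means that
$$
h(u)+h(u-1)+\ldots+h(u-n+1)=(u+1)^{-1}-u^{-1}.
$$
Comparing the residues at the integers, we find that $1+X+\ldots+X^{n-1}$
divides $1-X$ in $\CC[X,X^{-1}]$, which is false. So the jets in
Corollary~\ref{sl} are needed.
\end{remark}

\section{The proofs}

\subsection{}\label{pcl}

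We begin with the graded version of Theorem~\ref{kernel}. Let $A$ be the
associative algebra $\End(V)[t]$, and let $\U=\U(\gl_n[t])$. Identify
$\Ec_r$ with $A^{\otimes r}$. Let $d_r:\U\to A^{\otimes r}$ be the
homomorphism taking $a\in A$ to $a^{(1)}+\ldots+a^{(r)}$, where $a^{(b)}$ is
$a$ placed in the tensor factor number $b$. Write $\langle a\rangle$ for
$a$ regarded as an element of $\U$. Put $\langle\,\rangle=1$ and, as in
\eqref{rec},
\begin{equation}\label{rec2}
\langle a,a_1,\dots,a_m\rangle=\langle a\rangle\langle a_1,\dots,a_m\rangle
-\sum_{i=1}^m\langle a_1,\dots,aa_i,\dots,a_m\rangle.
\end{equation}
These brackets are symmetric in their arguments, and define a linear
bijection $\Sym(A)\to\U$. Indeed, let $a\in A$ act on $\Sym(A)$ as the sum
of the multiplication by $a$ in $\Sym(A)$ and the derivation extending the
map $b\mapsto ab$ of $A$. This is an action of the Lie algebra $\gl_n[t]$.
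The map $\U\to\Sym(A)$ given by acting on $1$ is bijective by the
Poincar\'e--Birkhoff--Witt theorem, and its inverse satisfies \eqref{rec2}.

By induction on $m$, our bijection commutes with the adjoint action of
$\gl_n[t]$, and
\begin{equation}\label{distinct}
d_r\langle a_1,\dots,a_m\rangle=\sum a_1^{(b_1)}\ldots a_m^{(b_m)}
\end{equation}
where the sum is over pairwise distinct $b_1,\dots,b_m\in\{1,\dots,r\}$.

\begin{lemma}\label{classical}
The image of $d_r$ is the space of symmetric tensors in $A^{\otimes r}$.
The kernel of $d_r$ is the two-sided ideal $I$ generated by
$\langle1\rangle-r$ and by all $\langle a_0,\dots,a_r\rangle$ with
$a_0,\dots,a_r\in e_{nn}\CC[t]$.
\end{lemma}

With arbitrary $a_0,\dots,a_r\in A$ this presentation of the symmetric
tensors goes back to Seligman, see \cite[Section 1]{MNS}. What we need is
the reduction to one matrix entry.

\begin{proof}
By \eqref{distinct} we have $I\subset\ker d_r$. Let
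$W\subset\Sym^{r+1}(A)$ be the preimage of $I$. It is graded by the degree
in $t$, and stable under the adjoint action of $\gl_n[t]$. In particular it
is stable under $\mathrm{GL}_n$, so it contains $\Sym^{r+1}(e_{ii}\CC[t])$
for every $i$. We will show that $W=\Sym^{r+1}(A)$.

Let $a_1,\dots,a_m\in e_{ii}\CC[t]$ where $0\le m\le r+1$. Adjoin
$r+1-m$ arguments equal to $e_{ii}$. By \eqref{rec2} we get
\begin{equation}\label{fall}
(\langle e_{ii}\rangle-m)(\langle e_{ii}\rangle-m-1)\ldots(\langle e_{ii}\rangle-r)\,
\langle a_1,\dots,a_m\rangle\in I.
\end{equation}
The case $m=0$ shows that $\U/I$ is the direct sum of joint eigenspaces for
the left multiplications by the $\langle e_{ii}\rangle$. The eigenvalues
$k_1,\dots,k_n$ are non-negative integers with the sum $r$. Take a bracket
with $r+1$ arguments, of which $m_i$ belong to $e_{ii}\CC[t]$, where
$m_1+\ldots+m_n=r+1$. By \eqref{rec2} it is the product of $n$ commuting
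brackets, one for each $i$. For each joint eigenspace there is an $i$ with
$m_i>k_i$, and by \eqref{fall} the corresponding factor annihilates that
eigenspace. Therefore $W$ contains $a^{r+1}$ for every diagonal $a\in A$,
the power being taken in $\Sym(A)$.

Let $\xi$ be a linear functional on $\Sym^{r+1}(A)$ which vanishes on $W$
and is supported in one degree $N$ in $t$. Then $\xi(a^{r+1})$ is a
polynomial function of $a\in A/t^{N+1}A$. The image of $W$ in
$\Sym^{r+1}(A/t^{N+1}A)$ is stable under the connected group of invertible
elements of $A/t^{N+1}A$. So our function vanishes on all conjugates of
diagonal matrices. These include all matrices whose constant term has
distinct eigenvalues, and hence are dense. Thus $\xi=0$ and
$W=\Sym^{r+1}(A)$.

By \eqref{rec2} all brackets with more than $r$ arguments now belong to
$I$. Further,
$\langle1,a_1,\dots,a_m\rangle\equiv(r-m)\langle a_1,\dots,a_m\rangle$
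modulo $I$. Hence $\U/I$ is spanned by the image of $\Sym^r(A)$. By
\eqref{distinct} the space $\Sym^r(A)$ is mapped bijectively onto the
symmetric tensors.
\end{proof}

\subsection{}\label{pker}

Let us prove Theorem~\ref{kernel}. Denote by $I_r$ the ideal generated by
the elements listed there. We first check that $I_r\subset\ker D_r$. This is
clear for $E_{11}+\ldots+E_{nn}-r$. For the other generators it suffices to
consider the modules $\Phi_\zz$ with pairwise distinct $z_1,\dots,z_r$.

For $K\subset\{1,\dots,r\}$ let $V_K\subset\Phi_\zz$ be the span of those
standard basis tensors which have the last basis vector of $V$ exactly at
the positions from $K$. The series $T_{nn}(u)$ acts as the sum of the terms
$$
T_{nk_1}(u)\otimes T_{k_1k_2}(u)\otimes\ldots\otimes T_{k_{r-1}n}(u).
$$
The term with all $k_a=n$ acts on $V_K$ as the scalar
$\prod_{a\in K}(u-z_a+1)/(u-z_a)$. For any other term let $a$ be the least
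index with $k_a\ne n$. This term adds $a$ to $K$ and does not change
$K\cap\{1,\dots,a-1\}$. So $T_{nn}(u)$ is block triangular for the
lexicographic order on the subsets, and its diagonal blocks are pairwise
distinct scalar series. Since its coefficients commute, they are
simultaneously diagonalizable. On the eigenspace corresponding to $K$ the
element $p(f)$ acts as $\sum_{a\in K}f(z_a)$. By \eqref{rec} the element
$p(f_0,\dots,f_r)$ then acts as the sum of
$f_0(z_{a_0})\ldots f_r(z_{a_r})$ over pairwise distinct
$a_0,\dots,a_r\in K$. This sum is empty.

Filter $\Ec_r$ by the degree in $x_1,\dots,x_r$. Then $D_r$ preserves the
filtrations, and the associated graded map is $d_r$. The leading terms of
the generators of $I_r$ include generators of the ideal $I$ from
Lemma~\ref{classical}. Hence
$$
\ker d_r\subset\operatorname{gr}I_r\subset\operatorname{gr}\ker D_r\subset\ker d_r\,.
$$
All these inclusions are therefore equalities, and $I_r=\ker D_r$. This
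proves Theorem~\ref{kernel}. It also shows that
$\operatorname{gr}\Sc_r\subset\Ec_r$ is the image of $d_r$, that is, the
space of symmetric tensors.

Define central elements $c(f)\in\YY$ from $C(u)$ in the same way as the
$p(f)$ were defined from $T_{nn}(u)$. They are primitive, and
$D_r(c(f))=f(x_1)+\ldots+f(x_r)$. So $D_r$ maps the centre onto the ring
$Z$ of symmetric polynomials in $x_1,\dots,x_r$.

\begin{lemma}\label{free}
The $Z$-module $\Sc_r$ is free of rank $n^{2r}$, and is a direct summand of
$\Ec_r$.
\end{lemma}

\begin{proof}
As a module of $Z$ and of $\Sg_r$, the ring $\CC[x_1,\dots,x_r]$ is the
tensor product of $Z$ with a graded copy of the regular representation.
Hence $\operatorname{gr}\Sc_r$ has a homogeneous $Z$-basis of size
$n^{2r}$, which extends to a homogeneous $Z$-basis of $\Ec_r$. Replace the
elements of the first basis by their lifts to $\Sc_r$. The result is again
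a $Z$-basis of $\Ec_r$, and the lifts form a basis of $\Sc_r$.
\end{proof}

\subsection{}\label{ptype}

Here we prove Theorem~\ref{type}. Put
$$
G(u)=\exp\Bigl(-\sum_{k\ge1}\frac{p_k}{k\,u^k}\Bigr)
=\sum_{m\ge0}\frac{(-1)^m}{m!\,u^m}\,p(\underbrace{t,\dots,t}_m).
$$
The second equality is the usual relation between the power sums and the
elementary symmetric functions. For an integer $d$ let $M_d$ be the kernel
of $p_0-d$ on $M$. By \eqref{pk} the series $Q(u)=u^dG(u)$ satisfies
\eqref{Q} on $M_d$.

\smallskip
(ii)$\Rightarrow$(i). Let $M$ be a module of $\Sc_r$. As in \eqref{fall},
for $0\le m\le r+1$ it is annihilated by
$(p_0-m)\ldots(p_0-r)\,p(f_1,\dots,f_m)$. Hence
$M=M_0\oplus\ldots\oplus M_r$, and $M_d$ is annihilated by
$p(f_1,\dots,f_m)$ for $m=d+1$. By \eqref{rec} the same holds for all
$m>d$. So $u^dG(u)$ acts on $M_d$ as a monic polynomial.

\smallskip
(i)$\Rightarrow$(ii). Consider the solutions $w(u)\in M((u^{-1}))$ of the
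equation $w(u+1)=T_{nn}(u)w(u)$. For any of them $Q(u)^{-1}w(u)$ is
invariant under the shift of $u$, hence constant. So all solutions are
polynomials, and they form a space of dimension $\dim M$. The leading
coefficient of a solution of degree $d$ lies in $M_d$. By filtering the
solutions by their degree, we get $M=\bigoplus_{d\ge0}M_d$.

For $w\in M_d$ the series $u^dG(u)w$ is a solution. Hence $u^dG(u)$ acts on
$M_d$ as a monic polynomial of degree $d$ with commuting coefficients. By
Newton's formulas there is a homomorphism from the ring of symmetric
polynomials in $y_1,\dots,y_d$ to $\End M_d$ which takes
$f(y_1)+\ldots+f(y_d)$ to $p(f)$ for each $f$. So $p(f_1,\dots,f_m)$
annihilates $M_d$ for $m>d$.

The commuting operators $E_{11},\dots,E_{nn}$ on $M$ are conjugate to each
other under $\mathrm{SL}_n$. Hence they are all diagonalizable, with
non-negative integer eigenvalues. Decompose $M$ into the eigenspaces of
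their central sum. On the eigenspace with the eigenvalue $r$, only $d\le r$
can occur. By Theorem~\ref{kernel} this eigenspace is a module of $\Sc_r$.

\smallskip
(ii)$\Leftrightarrow$(iii). A tensor product of $r$ jet modules is a module
of $\Sc_r$, and $r$ is the eigenvalue of a central element on it. So (iii)
implies (ii).

For the converse we use a standard fact. Let $M$ and $N$ be
finite-dimensional modules such that the annihilator of $N$ also
annihilates $M$. Equivalently, let the matrix coefficients of $M$ be
linear combinations of those of $N$. Then $M$ is a subquotient of a direct
sum of copies of $N$.

A finite-dimensional $\Sc_r$-module is annihilated by an ideal
$\mathfrak a\subset Z$ of finite codimension. By Lemma~\ref{free} the
algebra $\Sc_r/\mathfrak a\Sc_r$ acts faithfully on
$N=V^{\otimes r}\otimes\CC[x_1,\dots,x_r]/(\mathfrak a)$. Choose a non-zero
polynomial $g$ such that $g(x_a)\in(\mathfrak a)$ for all $a$. Then $N$ is a
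quotient of the $r$th tensor power of $V\otimes\CC[x]/(g)$. The last module
is a direct sum of jet modules at the roots of $g$. This completes the
proof.

\smallskip
For a monic polynomial $q(u)$ of degree $r$, let $\mm_q\subset Z$ be the
maximal ideal defined by the equation $(u-x_1)\ldots(u-x_r)=q(u)$. Put
$\Sc_q=\Sc_r/\mm_q\Sc_r$. The modules in Theorem~\ref{sharp}(i) are exactly
the finite-dimensional modules of $\Sc_q$. Note that for
$\mathfrak a=\mm_q$ we can take $g=q$ above.

\subsection{}\label{ptwist}

In this subsection we prove Theorem~\ref{twist}. We start from a familiar
relation between the Gauss generators of $\YY$. Fix $j<n$ and write
$$
e(v)=T_{nn}(v)^{-1}T_{nj}(v)=\sum_{s\ge0}e[t^s]\,v^{-s-1}.
$$
Extend the notation $e[g]$ to all $g\in\CC[t]$ by linearity, and note that
$e[1]=E_{nj}$. By \eqref{rtt},
$$
(u-v)\bigl(e(v)-T_{nn}(u)^{-1}e(v)\,T_{nn}(u)\bigr)=e(v)-e(u).
$$
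In other words, $T_{nn}(u)\,e[g]\,T_{nn}(u)^{-1}=e[\,g\cdot(u-t)/(u-t-1)\,]$.
Taking the logarithm of this conjugation and using \eqref{pk}, we get
$$
[\,p(f),e[g]\,]=e[\,f(t+1)\,g(t)\,].
$$

Let $M$ be a finite-dimensional module. Let $W^+\subset\End M$ be the span
of the images of all $e[g]$ for all $j<n$. Define $W^-$ in the same way
after applying the anti-automorphism $T_{ij}(u)\mapsto T_{ji}(u)$, which
fixes every $p(f)$. Then
$$
\rho(f)=\bigl(\ad p(f)|_{W^+},\,-\ad p(f)|_{W^-}\bigr)
$$
defines a homomorphism of algebras $\rho:\CC[t]\to\End W^+\oplus\End W^-$.
Let $K\subset\End M$ be the commutative algebra generated by the $p(f)$. By
Subsection~\ref{s11}, any element of $K$ commuting with $W^+$ and $W^-$ is a
$\YY$-endomorphism.

Choose a polynomial $g=\prod_z(t-z)^{m_z}$ in the kernel of $\rho$. For
each root $z$ of $g$ and for $0\le k<m_z$, choose a polynomial $f_{zk}$
congruent to $(t-z)^k$ modulo $(t-z)^{m_z}$, and divisible by $(t-w)^{m_w}$
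for all the other roots $w$. These polynomials form a basis of a complement
to $g\,\CC[t]$. Define a linear map $\tilde p:\CC[t]\to K$ which vanishes on
$g\,\CC[t]$ and takes $f_{zk}$ to the following operator $N_{zk}$. For $k>0$
it is the nilpotent part of $p(f_{zk})$. For $k=0$ it acts on the
generalized eigenspace of $p(f_{z0})$ with the eigenvalue $\lambda$ as the
integer $\lfloor\operatorname{Re}\lambda\rfloor$.

We claim that $\tilde p(f)-p(f)$ always commutes with $W^\pm$. For
$f\in g\,\CC[t]$ this holds because $\rho(f)=0$. For $k>0$ the element
$\rho(f_{zk})$ is nilpotent. So $W^\pm$ preserve the generalized eigenspaces
of $p(f_{zk})$, and commute with its semisimple part. Finally,
$\rho(f_{z0})$ is an idempotent. So $W^\pm$ are spanned by operators $X$
with $[p(f_{z0}),X]=\eta X$ where $\eta\in\{0,1,-1\}$. Such an $X$ shifts
the generalized eigenvalues by $\eta$, whence $[N_{z0},X]=\eta X$ too. The
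claim follows.

By the claim and \eqref{pk}, there is a twist of $M$ on which every $p(f)$
acts as
$$
\tilde p(f)=\sum_{z,k}N_{zk}\,f^{(k)}(z)/k!\,.
$$
On this twist \eqref{Q} holds with
$$
Q(u)=\prod_z\,(u-z)^{N_{z0}}\exp\Bigl(-\sum_{k>0}\frac{N_{zk}}{k\,(u-z)^k}\Bigr).
$$
This function is rational, because $N_{z0}$ is diagonalizable with integer
eigenvalues, and the other $N_{zk}$ are nilpotent and commute. Let $h(u)$ be
a scalar common denominator of its entries. A further twist by
$h(u+1)/h(u)$ has polynomial type.

\subsection{}\label{psum}

Let us prove Proposition~\ref{sum}. Put
$\bar P=\sum_{i,j}e_{ij}\otimes e_{ij}$. On a vector or covector module, the
matrix $(T_{ij}(u))$ and its transpose act as $1\pm P/v$ and
$1\pm\bar P/v$ in some order. Here $v-u$ is a constant. The two duals are
obtained by inverting these two matrices. Since $P^2=1$ and
$\bar P^2=n\bar P$, we have
$$
\Bigl(1\pm\frac{\bar P}v\Bigr)^{-1}=1\mp\frac{\bar P}{v\pm n}
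\qquad\text{and}\qquad
\Bigl(1\pm\frac Pv\Bigr)^{-1}=\frac{v}{v+1}\cdot\frac v{v-1}\,\Bigl(1\mp\frac Pv\Bigr).
$$
So each dual is a covector or vector module, possibly tensored with some
$\Delta'_z\otimes\Delta_{z+1}$. Duality is exact and reverses tensor
products. This gives (i).

Denote by $N^*$ the dual of a module $N$ defined by $S$. The evaluation
$N^*\otimes N\to\CC$ and the coevaluation $\CC\to N\otimes N^*$ are
homomorphisms of modules. For $N=V_0$ take the rational module
$$
\Omega=N\otimes N^*\otimes N\otimes N^*\otimes N^{**}\otimes N^*.
$$
Insert coevaluations at the pairs of positions $(1,2),(3,6),(4,5)$, or at
the pairs $(1,6),(2,5),(3,4)$. Both pairings are non-crossing, so we get two
invariant vectors; for $n=2$ compare the arc configurations of \cite{GM}.
These vectors are linearly independent since $n\ge2$. So $\Omega$ contains
$\CC\oplus\CC$.

Let $M$ and $M'$ be non-zero rational modules with the same central
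character. By Subsection~\ref{s12} we may assume that they are subquotients
of tensor products $\Phi$ and $\Phi'$ of vector modules. The action of
$C(u)$ determines the parameters of such a product up to their order. So
$\Phi$ and $\Phi'$ have the same composition factors. Hence
$\Phi'\otimes\Phi^*$ has a trivial composition factor, as
$\Phi\otimes\Phi^*$ does. Thus $\Psi=\Phi'\otimes\Phi^*\otimes\Phi$ has
$\Phi$ as a subquotient. By evaluation it also has $\Phi'$ as a quotient.
The rational module $\Omega\otimes\Psi$ contains $\Psi\oplus\Psi$, and
therefore has $M\oplus M'$ as a subquotient. This gives (ii).

\subsection{}\label{pdual}

This subsection contains the main step of the proof of
Theorem~\ref{main}, the removal of jets. We will see that the derivatives of
the matrix coefficients of $V_x$ are expressed through matrix coefficients
of rational modules and the derivatives of one more function $\theta(x)$.
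The action of the centre then detects whether $\theta(x)$ is present.

The linear maps $\YY\to\CC[x,y]$ form an associative algebra, with the
product dual to the comultiplication. The partial derivatives
$\partial_x,\partial_y$ are derivations of this algebra. Substitutions of the
variables are homomorphisms. Let $L_{ij}(x)$ be the map taking $X\in\YY$ to
the $(i,j)$ entry of the matrix $D_1(X)$, with the variable $x$. Put
$$
\bar L_{ij}(x)=L_{ij}(x)\circ S\qquad\text{and}\qquad
\tilde L_{ij}(x)=L_{ij}(x)\circ S^{-1}.
$$
By the antipode axioms the matrix $\bar L(x)$ is inverse to $L(x)$, and the
transpose of $\tilde L(x)$ is inverse to the transpose of $L(x)$. In
particular
\begin{equation}\label{inv}
\sum_k\bar L_{ik}(x)L_{kj}(x)=\delta_{ij}\qquad\text{and}\qquad
\sum_iL_{ij}(x)\tilde L_{li}(x)=\delta_{jl}\,.
\end{equation}
Written in matrix entries, the intertwining property of \eqref{R} becomes
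\begin{equation}\label{LL}
(x-y)\,[L_{ij}(x),L_{kl}(y)]=L_{kj}(y)L_{il}(x)-L_{kj}(x)L_{il}(y).
\end{equation}

Give the entries of $L(x)$ the weight $(1,0)$, and those of $\bar L(x)$ and
$\tilde L(x)$ the weight $(-1,0)$. For the variable $y$ use the weights
$(0,\pm1)$. Let $\Bc_{ab}$ be the $\CC[x,y]$-span of the products of all
these entries having the total weight $(a,b)$. We do not need the sum of the
spaces $\Bc_{ab}$ to be direct. Denoting the derivative by a prime, put
$$
\theta(x)=\sum_k\bar L_{1k}(x)\,L'_{k1}(x).
$$

\begin{lemma}\label{theta}
For any $\varphi\in\Bc_{ab}$ both $[\theta(x),\varphi]$ and
$\partial_x\varphi-a\,\theta(x)\,\varphi$ belong to $\Bc_{ab}$. Moreover,
$[\theta(x),\theta(y)]\in\Bc_{00}$.
\end{lemma}

\begin{proof}
Apply $\partial_x$ to \eqref{LL}:
\begin{equation}\label{dLL}
[L_{ij}(x),L_{kl}(y)]+(x-y)[L'_{ij}(x),L_{kl}(y)]
=L_{kj}(y)L'_{il}(x)-L'_{kj}(x)L_{il}(y).
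\end{equation}
Set $y=x$ and $j=1$, multiply on the left by $\bar L_{1k}(x)$, and sum over
$k$. We get
\begin{equation}\label{Lprime}
L'_{il}(x)-\theta(x)L_{il}(x)=\sum_k\bar L_{1k}(x)\,[L_{i1}(x),L_{kl}(x)]\in\Bc_{10}\,.
\end{equation}
Now substitute \eqref{Lprime} into \eqref{dLL}, and subtract \eqref{LL}
multiplied on the left by $\theta(x)$. This yields
$$
[\theta(x),L_{kj}(y)]\,L_{il}(x)+(x-y)\,[\theta(x),L_{kl}(y)]\,L_{ij}(x)\in\Bc_{11}\,.
$$
For a given $j$ choose $l\ne j$, which is possible as $n\ge2$. Multiply on
the right by $\tilde L_{li}(x)$ and sum over $i$. By \eqref{inv} the second
summand disappears, and we obtain $[\theta(x),L_{kj}(y)]\in\Bc_{01}$.

Any derivation $\delta$ acts on the inverse of a matrix $F$ by the rule
$\delta(F^{-1})=-F^{-1}\delta(F)F^{-1}$. Apply this to $\ad\theta(x)$, with
$F$ being $L(y)$ or its transpose. We see that $\ad\theta(x)$ maps the
entries of $\bar L(y)$ and $\tilde L(y)$ to $\Bc_{0,-1}$. Setting $y=x$
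gives the corresponding statements for $L(x),\bar L(x),\tilde L(x)$. The
first claim now follows by the Leibniz rule.

For the entries of $L(x)$ the second claim is \eqref{Lprime}. It extends to
the entries of $\bar L(x)$ and $\tilde L(x)$ by the same rule for inverses,
and to products by the Leibniz rule. In both steps the first claim allows us
to move $\theta(x)$ to the left. By symmetry, both claims also hold with the
roles of $x$ and $y$ exchanged.

Finally, $\delta=\ad\theta(x)$ commutes with $\partial_y$. Hence modulo
$\Bc_{00}$ we have
\begin{align*}
\delta(\theta(y))&=\sum_k\Bigl(\delta(\bar L_{1k}(y))\,\partial_yL_{k1}(y)
+\bar L_{1k}(y)\,\partial_y\,\delta(L_{k1}(y))\Bigr)\\
&\equiv\theta(y)\,\delta\Bigl(\sum_k\bar L_{1k}(y)L_{k1}(y)\Bigr)=0.\qedhere
\end{align*}
\end{proof}

Let $q(u)=(u-z_1)\ldots(u-z_r)$, and let $\Sigma$ be the set of its roots.
Let $B\subset\YY^*$ be the unital subalgebra generated by the entries of
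$L(z),\bar L(z),\tilde L(z)$ for $z\in\Sigma$. By Proposition~\ref{sum}(i)
it is spanned by matrix coefficients of rational modules.

\begin{prop}\label{coef}
Every matrix coefficient of a finite-dimensional $\Sc_q$-module belongs
to $B$.
\end{prop}

\begin{proof}
By Lemma~\ref{theta} the derivation $\partial_x$ preserves each $\Bc_{0b}$,
and $\partial_y$ preserves $\Bc_{00}$. So the commutators of
$\theta^{(k)}(x)$ with the entries of $L(y),\bar L(y),\tilde L(y)$ lie in
$\Bc_{0,\pm1}$, while $[\theta^{(k)}(x),\theta^{(l)}(y)]\in\Bc_{00}$. For a
pair $\alpha=(z,k)$ with $z\in\Sigma$ and $k\ge0$, put
$\theta_\alpha=\theta^{(k)}(z)$. By specializing $x$ and $y$ we get
\begin{equation}\label{comm}
[\theta_\alpha,B]\subset B\qquad\text{and}\qquad[\theta_\alpha,\theta_\beta]\in B.
\end{equation}

Let $\varphi$ be a matrix coefficient of our module. By
Subsection~\ref{ptype} it is a polynomial in the matrix coefficients of jet
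modules at the points of $\Sigma$, that is, in the $L^{(k)}_{ij}(z)$ with
$z\in\Sigma$. By Lemma~\ref{theta} these belong to the algebra generated by
$B$ and the $\theta_\alpha$. Order the pairs $\alpha$. Using \eqref{comm} we
can write $\varphi$ as a finite sum
\begin{equation}\label{ordered}
\varphi=\sum_\gamma b_\gamma\prod^{\longrightarrow}_\alpha\theta_\alpha^{\,\gamma_\alpha}
\qquad\text{with}\qquad b_\gamma\in B.
\end{equation}

For $g\in\CC[t]$ define an operator $\delta_g$ by
$(\delta_g\psi)(X)=\psi(c(g)X)$, where $\psi$ is a linear map on $\YY$. Since
$c(g)$ is primitive, $\delta_g$ is a derivation. It commutes with
$\partial_x$. It multiplies $L(x)$ by $g(x)$, and hence multiplies
$\bar L(x)$ and $\tilde L(x)$ by $-g(x)$. Therefore
$$
\delta_g\,\theta(x)=g'(x).
$$
If $g$ vanishes on $\Sigma$, then $\delta_g$ annihilates $B$. It then also
annihilates $\varphi$, because $c(g)$ acts on our module as
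$g(z_1)+\ldots+g(z_r)=0$.

Only finitely many pairs occur in \eqref{ordered}. By interpolation, for
each of these pairs $\alpha$ we can choose $g$ vanishing on $\Sigma$ so that
$\delta_\alpha=\delta_g$ maps $\theta_\alpha$ to $1$, and maps the other
occurring $\theta_\beta$ to $0$. Take $\gamma$ with $b_\gamma\neq0$ and with
the largest sum $\sum_\alpha\gamma_\alpha$. Then
$\prod_\alpha\delta_\alpha^{\gamma_\alpha}$ maps $\varphi$ to
$b_\gamma\prod_\alpha\gamma_\alpha!\neq0$. Since each $\delta_\alpha$
annihilates $\varphi$, this forces $\gamma=0$. Thus $\varphi\in B$.
\end{proof}

\subsection{}\label{pmain}

We can now prove Theorem~\ref{main}. The property (iii) holds for the vector
and covector modules, and is inherited by tensor products and subquotients.
So (i) implies (iii).

\smallskip
(ii)$\Rightarrow$(i). Twist $M$ by $h(u+1)/h(u)$, where $h(u)$ is a common
denominator of the entries of $Q(u)$. This does not affect rationality, so
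we may assume that $M$ has polynomial type. As the centre acts by scalars,
by Theorem~\ref{type} our $M$ is a module of some $\Sc_q$. By
Proposition~\ref{coef} it is a subquotient of a finite direct sum of
rational modules. The centre acts by scalars on each summand, so we can
discard the summands whose central character differs from that of $M$. The
remaining sum is rational by Proposition~\ref{sum}(ii).

\smallskip
(iii)$\Rightarrow$(ii). By Theorem~\ref{twist} the twist $M'$ of $M$ by some
series $f(u)$ satisfies \eqref{Q} with a polynomial $Q(u)$. By
Theorem~\ref{type} the series $C(u)$ acts on $M'$ as $q_1(u+1)q_1(u)^{-1}$,
where $q_1(u)$ is a polynomial with coefficients in the image of the centre.
Let $K$ be the algebra generated by the coefficients of $f(u)$ and $q_1(u)$.
It is commutative, finite-dimensional, and consists of
$\YY$-endomorphisms. The series $f(u)$ is the ratio of the actions of
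$T_{nn}(u)$ on $M'$ and on $M$. So it is a unit of $K(u)=K\otimes\CC(u)$,
with the value $1$ at infinity.

Call a unit of $K(u)$ \emph{exact} if it equals $R(u+1)/R(u)$ for some unit
$R(u)$. Comparing the actions of $C(u)$ on $M$ and $M'$ shows that
$f(u)f(u-1)\ldots f(u-n+1)$ is exact. Each ratio $f(u-k)/f(u)$ is exact.
Hence $f(u)^n$ is exact.

We claim that $f(u)$ itself is exact. We may assume that $K$ is local, with
the maximal ideal $\mathfrak r$. The group of units of $K(u)$ is the direct
product of $\CC(u)^\times$ and $\exp(\mathfrak r\otimes\CC(u))$, and both
factors are stable under the shift of $u$. The logarithms of the exact
elements of the second factor form a vector space. An element of the first
factor with the value $1$ at infinity is exact if and only if its orders sum
to zero over each coset of $\ZZ$ in $\CC$. In both cases exactness of the
$n$th power implies that of the element.

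So $f(u)=R(u+1)/R(u)$. Then \eqref{Q} holds on $M$ with the rational
function $R(u)^{-1}Q(u)$ in place of $Q(u)$. Theorem~\ref{main} is proved.

\smallskip
Let us deduce Corollary~\ref{irr}. By \cite[Theorem 1.2]{KNS} the twist of
any irreducible finite-dimensional module by $A_n(u)^{-1}$ is rational. This
gives the \emph{only if} part. Conversely, let $M\neq0$ satisfy the two
conditions. A scalar twist is the tensor product with a one-dimensional
module, so we may assume that the $T_{ij}(u)$ are rational on $M$. The
series $A_n(u)$ of a composition factor of $M$ is then rational, and by
another twist we make it equal to $1$. That factor is now rational, so the
scalar $C(u)$ has the form required in Theorem~\ref{main}(iii). Hence the
twisted $M$ is rational, which gives the \emph{if} part.

\subsection{}\label{pif}

It remains to prove Theorem~\ref{sharp}. Let $r=\deg q$. By a \emph{word} we
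mean any ordering $\zz$ of the roots of $q(u)$, taken with their
multiplicities. The property (i) means that $\Sc_q$ acts faithfully on the
direct sum of the $\Phi_\zz$ over all words.

We restate this by using the duality of Drinfeld \cite{D1}. The degenerate
affine Hecke algebra $\He$ is generated by $\CC\Sg_r$ and
$\CC[x]=\CC[x_1,\dots,x_r]$. The cross relations for the adjacent
transpositions are $s_ax_a=x_{a+1}s_a+1$, and $s_ax_b=x_bs_a$ for
$b\ne a,a+1$. The centre of $\He$ is $Z$. On the space
$$
\mathbb V=\He\otimes_{\CC\Sg_r}V^{\otimes r}=V^{\otimes r}\otimes\CC[x]
$$
the element $1-(x_a-x_{a+1})s_a$ acts as the operator \eqref{R} in the
factors $a,a+1$, followed by the exchange of $x_a$ and $x_{a+1}$. So $\Sc_r$
commutes with $\He$. Conversely, an $\He$-endomorphism of $\mathbb V$ lies
in $\Ec_r$, and its leading term is a symmetric tensor. By
Subsection~\ref{pker} we recover the known equality
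$\Sc_r=\End_{\He}\mathbb V$.

For each partition $\lambda$ of $r$ with at most $n$ parts, choose a
primitive idempotent $e_\lambda\in\CC\Sg_r$ of type $\lambda$. Let $e$ be
their sum. Then $\mathbb V$ is a direct sum of copies of the modules
$\He e_\lambda$, and each of them occurs. Put $\He_q=\He/\mm_q\He$. The
elements of $\Sc_q$ are thus the matrices with entries in the spaces
$e_\lambda\He_qe_\mu$. Further, $\Phi_\zz=N_\zz\otimes_{\He}\mathbb V$ where
$N_\zz=\CC_\zz\otimes_{\CC[x]}\He$ is the principal series right module, of
dimension $r!$. Let $J\subset\He_q$ be the common annihilator of all the
$N_\zz$. We conclude that
\begin{equation}\label{eJe}
\text{the property (i) holds if and only if }\ eJe=0.
\end{equation}

For a finite-dimensional right $\He$-module, let $[\zz]$ denote the
dimension of the generalized eigenspace of $x_1,\dots,x_r$ with the
eigenvalues $\zz$. We need three standard facts, see
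\cite[Chapters 3--6]{K}.
\begin{itemize}
\item[(a)] The numbers $[\zz]$ determine the composition factors. The
composition factors of a module induced from an outer tensor product do not
depend on the order of the factors.
\item[(b)] If all letters of $\zz$ are equal, then $N_\zz$ is irreducible
(Kato's theorem). So in that case $\He_q$ is the matrix algebra of size $r!$.
\item[(c)] If $a-b\neq\pm1$ then $[\ldots ab\ldots]=[\ldots ba\ldots]$. If
$a-b=\pm1$ then
$[\ldots aab\ldots]+[\ldots baa\ldots]=2\,[\ldots aba\ldots]$.
\end{itemize}

Suppose that (ii) holds. We will show that $J=0$. Call a word \emph{grouped}
if all equal letters in it stand together.

Every irreducible $\He_q$-module has $[\zz]\ne0$ for some grouped word.
Indeed, start from any word with $[\zz]\neq0$, and take a letter $z$ with
$k=m(z)\ge2$. By (ii) at most one position carries a letter $y=z\pm1$. If
there is none, use (c) to move all the letters $z$ to one end of the word.
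Otherwise use (c) to bring them next to $y$. By (c) the number
$[\ldots z^a\,y\,z^{k-a}\ldots]$ is an affine function of $a=0,\dots,k$. So
it is non-zero for $a=0$ or for $a=k$, and again all the letters $z$ can be
moved to one end. The order of the other letters has not changed. Doing this
for each repeated letter in turn, we reach a grouped word.

Let $\iota_\zz$ be the primitive idempotent of $\CC[x]/(\mm_q)$ at the point
$\zz$. We have shown that every indecomposable projective $\He_q$-module is
a summand of $\iota_\zz\He_q$ for a grouped word $\zz$. Fix such a word. Let
$\He'\subset\He$ be generated by $\CC[x]$ and the stabilizer of $\zz$ in
$\Sg_r$. It is the tensor product of the Hecke algebras of the groups of
equal letters. The idempotent $\iota_\zz$ is central in $\He'/\mm_q\He'$.

Coprime factorizations over a local ring are determined by their
reductions. So in $\iota_\zz\CC[x]/(\mm_q)$ the product of the $u-x_a$ over
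the positions of a letter $z$ equals $(u-z)^{m(z)}$. By (b) the right module
$\iota_\zz(\He'/\mm_q\He')$ is therefore a direct sum of copies of
$\CC_\zz\otimes_{\CC[x]}\He'$. Inducing to $\He$, we see that
$\iota_\zz\He_q$ is a direct sum of copies of $N_\zz$. Thus $J$ annihilates
all projective modules. So $J=0$, and (i) holds.

\subsection{}\label{ponlyif}

Now suppose that (ii) fails. After a shift of the variable $u$, the roots of
$q(u)$ include $0,0,b,c$ where $b,c\in\{1,-1\}$.

First let $r=4$. By (a) the multiplicity $\kappa(L)$ of an irreducible module
$L$ in $N_\zz$ is the same for all words. Let us show that $\kappa(L)\ge2$
for some $L$. The module $N_{(0,b,c,0)}$ has a filtration with four quotients
$N^{\pm\pm}$. They are induced from the one-dimensional modules of the
subalgebra generated by $\CC[x],s_1,s_3$, and the signs are the values of
$s_1,s_3$. If $b=c$, then $N^{+-}$ and $N^{-+}$ have the same composition
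factors by (a). Otherwise we may take $b=1$ and $c=-1$. Consider the
irreducible $\Sg_4$-module of type $(2,2)$, and let the $x_a$ act on it as
the negatives of the Jucys--Murphy elements. It has an eigenvector with the
word $(0,1,-1,0)$ and $s_1=s_3=-1$, and another one with the word
$(0,-1,1,0)$ and $s_1=s_3=1$. By Frobenius reciprocity and (a), it occurs in
both $N^{--}$ and $N^{++}$.

Next, every finite-dimensional $\He_q$-module has even dimension. By (b) the
number $[\zz]$ is even if $\zz$ has two adjacent equal letters. If $b=c$, then
by (b) the numbers $[00bb]$ and $[bb00]$ are divisible by $4$. By (c) the
remaining two words then contribute the even number
$$
[0b0b]+[b0b0]=\tfrac12\,[00bb]+\tfrac12\,[bb00]+[b00b].
$$
If $b\ne c$, then by (c) we have $[0bc0]=[0cb0]$, and the other remaining
words contribute the even number
$$
[0b0c]+[0c0b]+[b0c0]+[c0b0]=[00bc]+[bc00]+[b00c]+[c00b].
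$$

It follows that $Le\ne0$ whenever $\kappa(L)\ge2$. Indeed, $N_\zz$ restricts
to the regular representation of $\Sg_4$. If $Le=0$, then $L$ contains only
the types $(2,1,1)$ and $(1,1,1,1)$, since $n\ge2$. They occur in the regular
representation three times and once. As $\kappa(L)\ge2$, the module $L$ must
be a single copy of the first type. Then $\dim L=3$, a contradiction.

The algebra $\He_q$ is Frobenius, compare \cite{BGS}. To see this, let
$\xi_0$ be a Frobenius form on the complete intersection $\CC[x]/(\mm_q)$, and
let $w_0\in\Sg_r$ be the longest element. For $h=\sum_ww f_w$ with
$f_w\in\CC[x]/(\mm_q)$, put $\xi(h)=\xi_0(f_{w_0})$. Then
$\xi(g\,w_0w^{-1}h)=\xi_0(w_0(g)f_w)$ for all $g\in\CC[x]$, so $\xi$ is
non-degenerate.

The right regular module $\He_q$ has a filtration with $24$ quotients of the
form $N_\zz$. So $L$ occurs $24\,\kappa(L)$ times in $\He_q\cong\He_q^*$. This
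number is therefore the dimension of both the injective hull and the
projective cover of $L$.

Take $L$ with $\kappa(L)\ge2$, and let $\Pi$ be its projective cover. It is
also the injective hull of its irreducible socle $L'$. Hence
$\kappa(L')=\kappa(L)$, so that $Le\ne0$ and $L'e\neq0$. Suppose $\Pi J=0$.
Then $\Pi$ is projective over $\He_q/J$, and embeds into a direct sum of
modules $N_\zz$. Having an irreducible socle, it embeds into one of them. This
is impossible because $\dim\Pi\ge48$. So $\Pi J\supset L'$. Since $Le\neq0$
we have $\Pi=\Pi e\He_q$, and hence
$$
\Pi\,eJe=\Pi Je\supset L'e\ne0.
$$
By \eqref{eJe} the property (i) fails for $r=4$.

Finally, let $r>4$. Denote by $d(z_1,\dots,z_r)$ the dimension of the span of
the matrix coefficients of the modules $\Phi_\zz$, for all orderings $\zz$ of
$z_1,\dots,z_r$. By Lemma~\ref{free} we have $\dim\Sc_q=n^{2r}$, so (i) holds
exactly when $d(z_1,\dots,z_r)=n^{2r}$. We have just proved that
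$d(0,0,b,c)<n^8$. For generic $z_5,\dots,z_r$ the invertible operators
\eqref{R} allow us to move the factors $V_{z_5},\dots,V_{z_r}$ to the right
end of any of our tensor products, in this order. Therefore
$$
d(0,0,b,c,z_5,\dots,z_r)\le d(0,0,b,c)\,n^{2(r-4)}<n^{2r}.
$$
The left hand side is the rank of a matrix whose entries are polynomials in
$z_5,\dots,z_r$. So the inequality holds for all values of these parameters.
This completes the proof of Theorem~\ref{sharp}.

\begin{thebibliography}{MNS}

\bibitem[A]{A} T. Arakawa, \emph{Drinfeld functor and finite-dimensional
representations of Yangian}, Comm. Math. Phys. 205 (1999), 1--18.

\bibitem[BGS]{BGS} K. Brown, I. Gordon and C. Stroppel, \emph{Cherednik,
Hecke and quantum algebras as free Frobenius and Calabi--Yau extensions},
J. Algebra 319 (2008), 1007--1034.

\bibitem[BI]{BI} J. Brundan and V. Ivanov, \emph{Yangians and degenerate
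affine Schur algebras}, arXiv:2512.04253.

\bibitem[DG]{DG} S. Doty and A. Giaquinto, \emph{Presenting Schur algebras},
Int. Math. Res. Not. (2002), 1907--1944.

\bibitem[D1]{D1} V. Drinfeld, \emph{Degenerate affine Hecke algebras and
Yangians}, Funct. Anal. Appl. 20 (1986), 58--60.

\bibitem[D2]{D2} V. Drinfeld, \emph{A new realization of Yangians and
quantized affine algebras}, Soviet Math. Dokl. 36 (1988), 212--216.

\bibitem[FH]{FH} E. Frenkel and D. Hernandez, \emph{Baxter's relations and
spectra of quantum integrable models}, Duke Math. J. 164 (2015), 2407--2460.

\bibitem[FM]{FM} E. Frenkel and E. Mukhin, \emph{The Hopf algebra
$\operatorname{Rep}U_q\widehat{\mathfrak{gl}}_\infty$}, Selecta Math. 8
(2002), 537--635.

\bibitem[GW]{GW} S. Gautam and C. Wendlandt, \emph{Poles of
finite-dimensional representations of Yangians}, Selecta Math. 29 (2023).

\bibitem[GM]{GM} A. Grigorev and E. Mukhin, \emph{On representations of
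quantum affine $\mathfrak{sl}_2$}, arXiv:2505.11605.

\bibitem[KNS]{KNS} S. Khoroshkin, M. Nazarov and A. Shapiro, \emph{Rational
and polynomial representations of Yangians}, J. Algebra 418 (2014);
arXiv:1408.4924.

\bibitem[K]{K} A. Kleshchev, \emph{Linear and Projective Representations of
Symmetric Groups}, Cambridge University Press, 2005.

\bibitem[MNS]{MNS} N. Manning, E. Neher and H. Salmasian, \emph{Integrable
representations of root-graded Lie algebras}, arXiv:1509.06784.

\bibitem[M]{M} A. Molev, \emph{Yangians and Classical Lie Algebras},
American Mathematical Society, 2007.

\end{thebibliography}

\end{document}
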